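\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}\newcommand{\kk}{\Bbbk}
\newcommand{\bU}{\mathbb U}\newcommand{\bX}{\mathbb X}\newcommand{\bF}{\mathbb F}
\newcommand{\bY}{\mathbb Y}\newcommand{\cX}{\mathcal X}\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}\newcommand{\cN}{\mathcal N}\newcommand{\sG}{\mathsf G}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
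\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{A Wonderful Embedding of Every Kac--Moody Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solis embedded the complex loop group, extended by loop rotation, in an ind-scheme with the properties of a wonderful compactification. This paper proves his theorem for every generalized Cartan matrix, symmetrizable or not, over $\Z$ and over every field. The embeddings are formally smooth. In particular so are the minimal and formal Kac--Moody groups over $\Z$, as Bouthier and Vasserot expected. We classify the orbits over every local ring and determine which families of group elements have a limit. When the Weyl group is infinite, no ind-proper equivariant compactification exists. We also compute the sections of all line bundles on a thick version of the embedding.
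\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $A$ be a generalized Cartan matrix with finite index set $I$, and let $G$ be the associated Kac--Moody group of adjoint type. A point of $G$ over the fraction field $K$ of a valuation ring $\cO$ is a family of group elements that may run off to infinity. An equivariant embedding $G\subset X$ is meant to supply its limit, that is, an extension of $\Spec K\to G$ to $\Spec\cO\to X$. In finite type the wonderful compactification supplies every limit. It is also smooth, and its orbits are the strata of a normal crossing divisor. This paper determines how much of this remains true for arbitrary $A$.

\subsection{Semisimple groups and loop groups}
The wonderful compactification is due to De Concini and Procesi \cite{DP}. It was extended to positive characteristic in \cite{Str} and to the integers in \cite{DS}; see \cite[Ch.~6]{BK}.

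Solis \cite{Sol} treated untwisted affine $A$ over $\C$. For a simple, simply connected group $G_0$ he took the closure $X^{aff}$ of $\C^\times\ltimes LG_0/Z(G_0)$ in the projectivized matrices of a representation $V(\la)$. His main theorem has four parts: $X^{aff}$ does not depend on $\la$; the divisors outside the open cell form a basis of the Picard group; the orbit closures are the intersections of normal crossing boundary divisors; and embeddings above $X^{aff}$ are controlled by toric varieties. He also proved that the boundary of the polynomial version $X^{aff}_{poly}$ is complete.

The embedding has since been used to degenerate moduli of bundles \cite{Sol2} and to construct Bruhat--Tits group schemes \cite{BP}. An analogue for Bruhat--Tits group schemes themselves appears in \cite{Li}.

Beyond affine type there are several related constructions: the regular functions of Kac and Peterson \cite{KP}, Mokler's monoid \cite{Mok}, and Kashiwara's thick flag scheme \cite{Kas,Kato}. The closest recent work is by Bouthier and Vasserot \cite{BV}. They construct the minimal group as an ind-scheme over $\Z$, and they extend the Vinberg monoid to Kac--Moody groups for use in hyperbolic localization. They prove formal smoothness of the groups in characteristic $0$ and in affine type, and leave it open in general \cite[Rem.~2.4.9]{BV}.

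\subsection{Kac--Moody groups}
We construct three nested closures
\[
X\subset\hat X\subset\bX
\]
in a projective space of infinite matrices. The ind-scheme $X$ contains the minimal group $G$ as a dense open subset, and $\hat X$ contains the formal group $\hat G$ in the same way. For loop groups over $\C$ they are $X^{aff}_{poly}$ and $X^{aff}$. The thick embedding $\bX$ is a scheme covered by affine spaces, in general of infinite dimension. Write $\cX$ for any of the three, $\Gamma$ for the group acting on it, $\cG$ for its open orbit and $\cX_0$ for its open cell.

\begin{mainthm}
Let $A$ be any generalized Cartan matrix, and let the base be $\Z$ or any field.
\begin{itemize}
\item[(a)] $\cX$ is formally smooth, is independent of $\la$, and is obtained by base change from $\Z$.
\item[(b)] $\cX-\cX_0$ is a union of effective Cartier divisors $E_i$, $i\in I$, which form a basis of $\Pic(\cX)$.
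\item[(c)] $\cX-\cG$ is a union of divisors $D_i$, $i\in I$, with simple normal crossings. For every local ring $R$, pulling back the $D_i$ gives a bijection from the $\Gamma(R)$-orbits on $\cX(R)$ to the $I$-tuples of principal ideals of $R$. Over an algebraically closed field the orbit closures are the $D_J=\bigcap_{i\in J}D_i$, $J\subset I$.
\item[(d)] Equivariant modifications of $\cX$ are equivalent to toric modifications of $\A^I$, normal or not.
\end{itemize}
\end{mainthm}

The idea of taking a closure of matrices and studying its open cell comes from \cite{DP,BK,Sol}. Two steps need different arguments here. Formal smoothness cannot be read off from a loop functor. We prove it by translating the obstruction to the identity, where a grading kills it. The Picard group is computed by restricting to finitely many copies of $\PP^3$, which avoids Weil divisors on singular pieces of an ind-scheme.

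\subsection{Limits and sections}
Theorem \ref{thm:limits} describes the points that have a limit and the orbit closures of $X$ that are complete. In affine type, twisted or not, loop rotation extends to a morphism $q\colon X\to\A^1$. This morphism satisfies the valuative criterion for every rank one valuation ring centered over $0$. The statement includes families that start in the group, as well as families inside the boundary.

One would like to have an actual compactification, but Theorem \ref{thm:nogo} rules this out. If the Weyl group is infinite, no separated equivariant embedding of ind-finite type satisfies the valuative criterion. In affine type the criterion already fails for $k[[s]]$. For indefinite $A$ we do not decide whether it must fail for a discrete valuation ring.

Finally, Theorem \ref{thm:sections} refines part (b) by computing the sections of every line bundle on $\bX$. It is a Peter--Weyl theorem over $\Z$ that needs no symmetrizability.

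\subsection{Summary}
Section 2 states the results we quote on Kac--Moody groups and their flag schemes. Section 3 constructs the embeddings and proves the main theorem. Section 4 treats completeness and Section 5 treats line bundles. An index of notation is at the end.

\section{Preliminaries on Kac--Moody Groups}
\subsection{Definitions}
The base $\kk$ is $\Z$ or a field, and all rings are $\kk$-algebras. An ind-scheme is an increasing union of schemes along closed immersions, viewed as a functor on rings. Its pieces need not be quasi-compact.

Call a scheme \emph{good} if it is flat over $\kk$ with geometrically integral generic fiber. Good schemes are integral, and products of good schemes are good. The reduced closure of the image of a good scheme is good, since a subextension of a regular field extension is regular.

Let $\fg$ be the Kac--Moody algebra of $A$ over $\Q$, given by the Chevalley--Serre presentation with generators $e_i,f_i$. The simple roots $\al_i$ and the simple coroots $\al_i^\vee$ are linearly independent. We write $W$ for the Weyl group, $Q=\bigoplus\Z\al_i$, $Q_+=\bigoplus\mathbb N\al_i$, and $\hgt$ for the height. Let $P=\bigoplus\Z\omega_i$ be spanned by fundamental weights. A weight $\mu=\sum\mu_i\omega_i$ is dominant if all $\mu_i\ge0$, and regular dominant if all $\mu_i>0$. For $\beta\in Q$ put $\bar\beta=\sum_j\langle\beta,\al_j^\vee\rangle\omega_j$.

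Let $\cU$ be the Kostant--Tits $\Z$-form of the enveloping algebra. Its subalgebras $\cU^+$ and $\cU^-$ are generated by the $e_i^{(n)}$ and by the $f_i^{(n)}$. Let $\tau$ be the anti-involution exchanging $e_i$ and $f_i$. For dominant $\mu$, let $V(\mu)=\cU^-v_\mu$ be the lattice in the largest integrable quotient of the Verma module. From now on all these objects are tensored with $\kk$.

A vector of weight $\mu-\beta$ is said to have \emph{depth} $\beta$ and height $\hgt\beta$. We write $\hat V(\mu)$ for the product of the weight spaces, and $V(\mu)^\vee$ for the graded dual, on which $\cU$ acts through $\tau$. Put
\[
M(\mu)=V(\mu)\oplus V(\mu)^\vee .
\]
We fix a regular dominant $\la$ and abbreviate $V=V(\la)$ and $M=M(\la)$.

The group $G_i=SL_2$ attached to $i\in I$ acts on $M(\mu)$. Its root subgroups are written $u_i^\pm(c)$. We lift $w\in W$ to a product $\dot w$ of the usual elements $\dot s_i\in G_i(\kk)$. For $a\in\A^I$, let $d(a)$ act in depth $\beta=\sum\beta_i\al_i$ by $a^\beta=\prod a_i^{\beta_i}$. We identify the adjoint torus $T$ with $\mathbb G_m^I\subset\A^I$ by $a_i=\al_i^{-1}$. Then $d$ extends the projective action of $T$.

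Let $\bU^\pm$ be the spectrum of the graded dual of the Hopf algebra $\cU^\pm$. Its points are the group-like formal sums $u=\sum_{\beta\in Q_+}u_\beta$. Let $p_i\colon\bU^\pm\to\mathbb G_a$ be the coefficient of $e_i$, respectively $f_i$, and let $\bU_i^\pm$ be its kernel. Comparing depths gives
\begin{equation}\label{eq:contract}
u\,d(a)=d(a)\,u_a\qquad\text{for }u\in\bU^+,\quad\text{where }u_a=\textstyle\sum a^\beta u_\beta\in\bU^+.
\end{equation}
For a field $k$, let $\sG(k)$ be the group of projective transformations of $M_k$ generated by $T(k)$ and the $G_i(k)$. Let $\hat\sG(k)$ be generated by $\sG(k)$ and $\bU^+(k)$. These are the adjoint forms of Tits' minimal group and Mathieu's formal group.

The next result is due to Tits, Mathieu and Rousseau; see \cite{Tits}, \cite[Lemmes 2, 3]{Mat89}, \cite[\S3]{Rou} and \cite[Ch.~7--8]{Mar}.

\begin{prop}\label{p:groups}\leavevmode
\begin{itemize}
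\item[(a)] $\kk[\bU^\pm]$ is a polynomial ring on homogeneous generators of positive height, finitely many of each height. The Lie algebra of $\bU^\pm$ is the product of the integral root spaces $\fg_{\pm\beta}$, $\beta>0$.
\item[(b)] $\bU^\pm=\bU^\pm_i\rtimes u_i^\pm(\mathbb G_a)$. The adjoint action of $G_i$ on $\cU$ induces an action on $\bU_i^\pm$, which is conjugation in every $M(\mu)$.
\item[(c)] Every element of $\sG(k)$ has the form $u^-\dot w\,t\,u^+$ with $u^\pm\in\sG(k)\cap\bU^\pm(k)$, $w\in W$ and $t\in T(k)$.
\end{itemize}
\end{prop}

Part (b) gives, for every ring $R$,
\begin{equation}\label{eq:commute}
\bU^+(R)\,G_i(R)\subset G_i(R)\,\bU^+(R).
\end{equation}
In particular $\hat\sG(k)=\sG(k)\bU^+(k)$.

\subsection{Flag schemes}
In the next proposition, (b) is Kato's theorem \cite[Thm.~1.23]{Kato}. The results on multiplication and on Schubert schemes are due to Mathieu \cite{Mat88}, \cite[Cor.~2]{Mat89}, and in characteristic $0$ also to Kumar \cite[Ch.~7--8]{Kum}. See \cite[\S1]{Kato} for an account in arbitrary characteristic. None of these results assumes symmetrizability. The statements over $\Z$ are equivalent to those over all algebraically closed fields, because the ranks involved do not depend on the characteristic.

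\begin{prop}\label{p:flags}
Let $\mu,\nu$ be dominant.
\begin{itemize}
\item[(a)] The $\cU$-map $V(\mu+\nu)\to V(\mu)\otimes V(\nu)$ is a split injection of $\kk$-modules. The scheme $\bF=\Proj\bigoplus_nV(n\la)^\vee$ is a good closed subscheme of $\PP\hat V$, independent of $\la$. The map $u\mapsto u[v_\la]$ identifies $\bU^-$ with the open subscheme of $\bF$ where the coefficient of $v_\la$ is invertible.
\item[(b)] The translates $\dot w\,\bU^-[v_\la]$, $w\in W$, cover $\bF$.
\item[(c)] The Schubert schemes $S_w\subset\bF$ are $T$-stable, projective and flat over $\kk$, with normal integral geometric fibers. They commute with base change and increase with the Bruhat order. For a field $k$ we have $\bigcup_wS_w(k)=\sG(k)[v_\la]$.
\item[(d)] There are line bundles $\cO(\xi)$ on $\bF$, additive in $\xi\in P$, such that $\cO(\mu)$ is pulled back from $\PP\hat V(\mu)$. The Demazure modules $V_w(\mu)=\cU^+\dot wv_\mu$ are direct summands of the $\kk$-module $V(\mu)$ and exhaust it. We have $H^0(S_w,\cO(\mu))=V_w(\mu)^*$, and the higher cohomology vanishes. If $\xi_i<0$ and $ws_i<w$, then $\cO(\xi)$ has no nonzero section on any geometric fiber of $S_w$.
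\end{itemize}
\end{prop}

The last assertion holds because such a fiber is covered by lines on which $\cO(\xi)$ has degree $\xi_i$.

Put $U_w^-=S_w\cap\bU^-$, $U_w^+=\tau(U_w^-)$ and $U^\pm=\bigcup_wU_w^\pm$. The $U_w^\pm$ are good, affine and of finite type. We need two consequences of the propositions.

First, (d) shows that $\bigcup S_w$ is dense in $\bF$. So the homogeneous ideals $\fp_w\subset\kk[\bU^-]$ of the $U_w^-$ have zero intersection. In each height they form a decreasing directed family of saturated submodules of a finite free module. Hence
\begin{equation}\label{eq:vanish}
\text{for each $h$, the ideal $\fp_w$ is zero in heights $\le h$ once $w$ is large.}
\end{equation}

Second, for every field $k$,
\begin{equation}\label{eq:Upoints}
U^\pm(k)\subset\sG(k).
\end{equation}
Indeed, if $u\in U^-(k)$ then $u[v_\la]=g[v_\la]$ with $g\in\sG(k)$. Write $g=u^-\dot wtu^+$. Regularity of $\la$ forces $w=1$, and so $u=u^-$. The case of $U^+$ follows by applying $\tau$.

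\section{The Wonderful Embedding of a Kac--Moody Group}
\subsection{Construction of $\bX$}
Choose a homogeneous basis of $M(\mu)$. Let $\PP(\mu)$ be the $\Proj$ of the polynomial ring on the entries of a matrix in this basis, and put $\PP=\PP(\la)$. A point over a local ring is a matrix with at least one unit entry, taken up to units. Row-finite invertible matrices act on the left, and column-finite ones act on the right. Elements of $\bU^-$ are row-finite, elements of $\bU^+$ are column-finite, and elements of $G_i$ and $T$ are both.

The duality pairing is a symmetric form on $M(\mu)$. Transposition $x\mapsto x^\tau$ for this form extends $\tau$ and exchanges the two diagonal blocks. Let $\Delta_\mu(x)$ be the coefficient of $v_\mu$ in $xv_\mu$, and put $\Delta=\Delta_\la$. Define
\[
\Omega=\bU^-\times\A^I\times\bU^+,\qquad
\iota_\mu\colon\Omega\to\PP(\mu),\qquad (u^-,a,u^+)\mapsto u^-d(a)u^+ .
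\]
These matrices are block diagonal and satisfy $\Delta_\mu(x)=\Delta_\mu(x^\tau)=1$.

\begin{lemma}\label{l:cell}
$\iota_\la$ is a closed immersion of $\Omega$ into $\{\Delta\ne0\}$.
\end{lemma}
\begin{proof}
For $x=u^-d(a)u^+$ we have $xv_\la=u^-v_\la$ and $x^\tau v_\la=(u^+)^\tau v_\la$. By Proposition \ref{p:flags}(a), the coordinates of $u^-$ and $u^+$ are polynomials in the entries of $x$. So are the entries of $d(a)=(u^-)^{-1}x(u^+)^{-1}$. Its diagonal entry at $f_iv_\la$ is $a_i$.
\end{proof}

The block $V^\vee$ is there to recover $u^+$ when $V$ is not self-dual.

Define $\bX$ to be the reduced closure of $\Omega$ in $\PP$, and $D_i$ to be the reduced closure of $\{a_i=0\}$. These schemes are good and stable under $\tau$. Moreover $\bX\cap\{\Delta\neq0\}=\Omega$, and $\Delta(x^\tau)=\Delta(x)$ on $\bX$.

Let $g\in G_j$, and write $u^-=u'u_j^-(c)$ with $u'\in\bU_j^-$ and $c=p_j(u^-)$. Write $g\,u_j^-(c)=\left(\begin{smallmatrix}z&z'\\ z''&*\end{smallmatrix}\right)$. Where $z$ is invertible, Gaussian elimination in $SL_2$ and \eqref{eq:contract} give, in every $M(\mu)$,
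\begin{equation}\label{eq:basic}
\begin{gathered}
g\cdot u^-d(a)u^+=z^{\mu_j}\;(gu'g^{-1})\,u_j^-(z''/z)\cdot d(a')\cdot u_j^+(a_jz'/z)\,u^+,\\
a_i'=z^{-\langle\al_i,\al_j^\vee\rangle}a_i .
\end{gathered}
\end{equation}
Thus the generic points of the integral schemes $G_j\times\bX$ and $G_j\times D_i$ map to $\bX$ and $D_i$. It follows that $\bX$ and $D_i$ are stable under $G_j$ on the left, and by transposition on the right. They are also stable under $T$ on both sides, under $\bU^-$ on the left, and under $\bU^+$ on the right.

We call the open subschemes $\dot y\,\Omega\,\dot w$, for $y,w\in W$, the \emph{charts} of $\bX$. Taking $g=\dot s_j^{-1}$ gives $z=\pm c$ and $\Delta(gx)=z^{\la_j}$. Therefore
\begin{equation}\label{eq:overlap}
\Omega\cap\dot s_j\Omega=\{p_j(u^-)\ne0\}.
\end{equation}

\begin{prop}\label{p:cover}
The charts cover $\bX$. In each chart the $D_i$ are the coordinate hyperplanes of $\A^I$.
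\end{prop}
\begin{proof}
Let $k$ be algebraically closed and $x\in\bX(k)$. If $xv_\la\ne0$ then $[xv_\la]\in\bF$, because this holds on $\Omega$ and $\bF$ is closed. Proposition \ref{p:flags}(b) gives
\begin{equation}\label{eq:column}
xv_\la\neq0\quad\Longrightarrow\quad\Delta(\dot y^{-1}x)\ne0\ \text{ for some }y\in W.
\end{equation}
The union of the charts is $\tau$-stable, so we may assume that the $V$-block of $x$ is nonzero. The span of $\sG(k)v_\la$ is stable under all $u_i^-(c)$, hence under all $f_i^{(n)}$, so it equals $V_k$. Thus $xhv_\la\ne0$ for some $h\in\sG(k)$. By \eqref{eq:column}, $\Delta(\dot y^{-1}xh)\ne0$ for some $y$.

Put $x'=(\dot y^{-1}x)^\tau$. Then $\Delta(h^\tau x')\neq0$, so $x'v_\la\ne0$. Applying \eqref{eq:column} again gives $x'\in\dot w\Omega$ for some $w$. Hence $x$ lies in the chart $\dot y\,\Omega\,\dot w^\tau$. The second assertion follows from the stability of the $D_i$.
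\end{proof}

\begin{lemma}\label{l:indep}
For dominant $\mu$, the map $\iota_\mu$ extends to a morphism $\pi_\mu\colon\bX\to\PP(\mu)$ that commutes with the above actions. If $\mu$ is regular, $\pi_\mu$ is an isomorphism onto the scheme $\bX$ built from $\mu$.
\end{lemma}
\begin{proof}
Apart from a scalar, \eqref{eq:basic} does not involve $\mu$. So the rational map $\pi_\mu$ commutes with each $G_j$ on both sides. It is regular on $\Omega$, hence on every chart. It commutes with $T$ and $\bU^\pm$ because $\iota_\mu$ does. For regular $\mu$, exchanging $\la$ and $\mu$ gives the inverse.
\end{proof}

\subsection{Construction of $X$ and $\hat X$}
Order $I$ and put $H_n=T\times(\prod_iG_i)^n$. Multiplication maps $H_n$ and $H_n\times\bU^+$ to $\bX$. Let $X_n$ and $\hat X_n$ be the reduced closures of the images; they are good. Set
\[
X=\bigcup_nX_n,\qquad \hat X=\bigcup_n\hat X_n,\qquad
G=X-\bigcup_iD_i,\qquad\hat G=\hat X-\bigcup_iD_i .
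\]

\begin{rmk}
For untwisted affine $A$ and $\kk=\C$ we have $V^\vee\cong V$, so the second block repeats the first. Then $\hat X$ and $X$ are the closures $X^{aff}$ and $X^{aff}_{poly}$ of \cite{Sol}, with their reduced structure.
\end{rmk}

Since $X_n$ and $\hat X_n$ are closed in $\PP$, we have the following principle.
\begin{itemize}
\item[$(*)$] Let $Z$ be integral, and suppose that a morphism $Z\to\PP$ sends a geometric generic point into $\sG(K)$, respectively $\hat\sG(K)$. Then it factors through some $X_n$, respectively some $\hat X_n$.
\end{itemize}
For example, $X$ and $\hat X$ are stable under $G_i$ and $T$ on both sides, and $X$ is stable under $\tau$. Hence $X$ and $\hat X$ are covered by the translates of their intersections with $\Omega$.

\begin{prop}\label{p:thincell}
We have $X\cap\Omega=U^-\times\A^I\times U^+$ and $\hat X\cap\Omega=U^-\times\A^I\times\bU^+$ as ind-schemes.
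\end{prop}
\begin{proof}
The generic point of $U_w^-\times\A^I\times U_w^+$ lies in $\sG(K)$ by \eqref{eq:Upoints}. So $(*)$ gives the inclusion $\supset$ for $X$, and the same argument applies to $\hat X$.

Conversely, apply Proposition \ref{p:flags}(c) to the generic point of $H_n$. It gives a $w$ such that $h\mapsto h[v_\la]$ and $h\mapsto h^\tau[v_\la]$ both map $H_n$ into $S_w$. Since $\bU^+$ fixes $v_\la$, the closed condition $u^-\in U_w^-$ holds on $\hat X_n\cap\Omega$. In the same way $u^+\in U_w^+$ holds on $X_n\cap\Omega$.
\end{proof}

\begin{prop}\label{p:action}
Matrix multiplication makes $G$ and $\hat G$ into group ind-schemes, with field-valued points $\sG(k)$ and $\hat\sG(k)$. The $U^\pm$ are subgroups of $\bU^\pm$. In each row of the following table, $\Gamma$ acts on $\cX$ by $(g,h)x=gxh^{-1}$ and preserves the closed subschemes $D_i$.
\[
\begin{array}{c|c|c}
\cX&\Gamma&\cX_0=\cX\cap\Omega\\ \hline
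X&G\times G&U^-\times\A^I\times U^+\\
\hat X&\hat G\times\hat G&U^-\times\A^I\times\bU^+\\
\bX&\hat G^\tau\times\hat G&\bU^-\times\A^I\times\bU^+
\end{array}
\]
\end{prop}
\begin{proof}
The field-valued points are read off from the charts and \eqref{eq:Upoints}. Put $\hat G_n=\hat G\cap\hat X_n$. In any fixed column, all but finitely many entries vanish on $H_n\times\bU^+$, and hence on $\hat X_n$. So multiplication defines morphisms
\[
\bX\times\hat G_n\to\PP,\qquad\hat G_n\times\hat X_m\to\PP .
\]
The products are nowhere zero, because field-valued points of $\hat G_n$ are invertible.

The sources are integral, so we may test inclusions at generic points. This gives $\bX\hat G\subset\bX$ and $D_i\hat G\subset D_i$. By $(*)$, $\hat X$ is stable under $\hat G$ on both sides, and $X$ is stable under $G$ on both sides. Field-valued points show that the open parts $G$ and $\hat G$ are closed under multiplication.

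By $(*)$, inversion in $\bU^\pm$ maps $U_w^\pm$ into $X\cap\bU^\pm=U^\pm$. Every point of $G$ or $\hat G$ is Zariski locally a product $\dot yu^-tu^+\dot w$, so it has an inverse in the same ind-scheme. Thus $G$, $\hat G$ and $U^\pm=G\cap\bU^\pm$ are groups. Transposition gives the left action of $\hat G^\tau$ on $\bX$.

It remains to show that the left action of $\hat G$ on $\hat X$ preserves $D_i$. This can be checked over a local ring $R$. The charts and \eqref{eq:commute} give $\hat G(R)=G(R)\bU^+(R)$. They also let us write any $x\in\hat X(R)$ as $g_1d(a)g_2$ with $g_1\in G(R)$ and $g_2\in\hat G(R)$. For $g\in\hat G(R)$ write $gg_1=g'u$ with $g'\in G(R)$ and $u\in\bU^+(R)$. Then $gx=g'd(a)u_ag_2$ by \eqref{eq:contract}. The group $G\times\hat G$ preserves $D_i$, so both $x$ and $gx$ pull its ideal back to $(a_i)$.
\end{proof}

From now on $\cX$ and $\Gamma$ denote any row of the table. We write $\cX_0=N^-\times\A^I\times N^+$ and $\cG=\cX-\bigcup D_i$. The pieces $\cX_n$ are $X_n$, $\hat X_n$ or $\bX$, and the charts of $\cX$ are the $\dot y\cX_0\dot w$.

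\subsection{Formal smoothness}
\begin{prop}\label{p:Usmooth}
$U^-$ and $U^+$ are formally smooth over $\kk$.
\end{prop}
\begin{proof}
It suffices to treat $U^-$. Let $B=\kk[\bU^-]=\kk[\xi_1,\xi_2,\dots]$, graded by height, and let $\fm$ be the ideal of the identity.

\emph{Step 1. For each $y\in W$, the map $\fp_y/\fm\fp_y\to\fm/\fm^2$ is bijective in all large heights.}
The algebra $B/\fp_y$ is generated by the $\xi_j$ of height at most some $h_0$. Let $B'$ be the polynomial ring on these. The ideal $\fp_y\cap B'$ is generated in heights at most some $h\ge h_0$.

If $\xi_j$ has height above $h_0$, then $\xi_j-b_j\in\fp_y$ for some $b_j\in B'$ of the same height. Necessarily $b_j\in\fm^2$. These elements, together with $\fp_y\cap B'$, generate $\fp_y$. So in heights above $h$ the elements $\xi_j-b_j$ span $\fp_y/\fm\fp_y$, and they map to a basis of $\fm/\fm^2$.

\emph{Step 2. The obstruction.}
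Let $\fa\subset R$ be an ideal of square zero, let $S=R/\fa$, and let $g\in U_w^-(S)$. Since $B$ is a polynomial ring, $g$ lifts to a homomorphism $\tilde g\colon B\to R$. Its restriction $\phi\colon\fp_w\to\fa$ is $B$-linear, where $B$ acts on $\fa$ through $g$. It suffices to find a derivation $\partial\colon B\to\fa$ at $g$ that agrees with $\phi$ on some $\fp_{w'}$. For then $\tilde g-\partial$ is a point of $U_{w'}^-(R)$ lifting $g$.

\emph{Step 3. Translation to the identity.}
A subscript $S$ denotes base change. By flatness, $\fp_{y,S}=\fp_y\otimes S$ is the ideal of $U^-_{y,S}$ in $B_S$. Extend $\phi$ to an $S$-linear map on $\fp_{w,S}$. Let $\ell$ be the automorphism of $B_S$ given by $(\ell f)(u)=f(g^{-1}u)$.

Since $U^-$ is a group, $g^{-1}U^-_{w,S}\subset U^-_{y,S}$ for some $y$. Equivalently, $\ell(\fp_{y,S})\subset\fp_{w,S}$. We have $(\ell f)(g)=f(1)$, so the map $\psi=\phi\circ\ell\colon\fp_y\to\fa$ kills $\fm\fp_y$.

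By Step 1 there is a linear map $\partial_0\colon\fm/\fm^2\to\fa$ that agrees with $\psi$ on $\fp_y$ in heights above some $h$. View it as a derivation at the identity, and extend it $S$-linearly to $B_S$. By \eqref{eq:vanish} there is $y'\geq y$ such that $\fp_{y'}$ is zero in heights at most $h$. Then $\phi\circ\ell=\partial_0$ on all of $\fp_{y',S}$.

Finally choose $w'\ge w$ with $gU^-_{y',S}\subset U^-_{w',S}$, so that $\ell^{-1}(\fp_{w',S})\subset\fp_{y',S}$. The map $\partial=\partial_0\circ\ell^{-1}$ is a derivation at $g$, and it agrees with $\phi$ on $\fp_{w'}$.
\end{proof}

\begin{prop}\label{p:smooth}
$\cX$ is formally smooth over $\kk$. So are $G$, $\hat G$ and the thin flag ind-scheme $\bigcup S_w$.
\end{prop}
\begin{proof}
Let $S=R/\fa$ be as above and let $x\in\cX(S)$. The charts are formally smooth by Propositions \ref{p:groups}(a) and \ref{p:Usmooth}, so $x$ lifts Zariski locally. The local lifts form a torsor under the sheaf
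\[
\cT=\varinjlim_n\mathcal Hom(x^*\Omega^1_{\cX_n},\tilde\fa)
\]
on $\Spec S$. We show that $H^1(\cT)=0$.

Finitely many charts cover the image of $x$. Over the preimage of a chart, $\cT$ is a direct sum of three sheaves, one for each factor of $\cX_0$. A factor $\A^I$ or $U^\pm$ is of ind-finite type, and contributes a quasi-coherent sheaf. This settles the case of $X$. It also settles $\bigcup S_w$, which is covered by translates of $U^-$.

A factor $\bU^+$ contributes $\prod_{\beta>0}\fg_\beta\otimes\tilde\fa$, by left translation. The right action of $\bU^+$ on $\cX$ gives a global map
\[
\mathcal P=\prod_{\hgt\beta>h}\fg_\beta\otimes\tilde\fa\longrightarrow\cT .
\]
Take $h$ larger than the height of every positive root made negative by $w$, for each of our finitely many charts $\dot y\cX_0\dot w$. Over such a chart the map is $\operatorname{Ad}\dot w$ into the third summand. It identifies $\mathcal P$ with the product of all but finitely many factors of that summand. So for $\hat X$ the quotient $\cT/\mathcal P$ is quasi-coherent.

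A product of quasi-coherent sheaves on an affine scheme has no $H^1$, because its \v Cech complexes for finite affine covers are exact in positive degrees. Hence $H^1(\cT)=0$ for $\hat X$. For $\bX$, use in addition the left action of $\bU^-$ in the same way. Finally, $G$ and $\hat G$ are open in $X$ and $\hat X$.
\end{proof}

\begin{rmk}
Bouthier and Vasserot work with simply connected groups, and reduce their formal smoothness to that of $U^-$ \cite[\S2.4]{BV}. Proposition \ref{p:Usmooth} supplies this input over $\Z$.
\end{rmk}

\subsection{The Picard group}
Let $E_i$ be the zero divisor of the section $\Delta_{\omega_i}$ of $\pi_{\omega_i}^*\cO(1)$. For $\mu\in P$ put $L_\mu=\cO(\sum\mu_iE_i)$. On a chart, the divisor of $\Delta_\mu$ has the equation $\Delta_\mu(\dot yu^-d(a)u^+\dot w)$. This is multiplicative in $\mu$, since each factor acts diagonally on $V(\mu+\nu)\subset V(\mu)\otimes V(\nu)$. So for dominant $\mu$ the divisor of $\Delta_\mu$ is $\sum\mu_iE_i$, and $L_\mu=\pi_\mu^*\cO(1)$. Taking $\mu=\la$ gives
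\begin{equation}\label{eq:complement}
\cX-\cX_0=\textstyle\bigcup_iE_i .
\end{equation}
Each $E_i$ restricts to an effective Cartier divisor on the integral scheme $\cX_n$, because it misses the identity.

The vectors of $M(\mu)$ with depth in $\mathbb N\al_i$ form a $G_i$-module. It is the sum of the $\mu_i$-th divided power and the $\mu_i$-th symmetric power of $\kk^2$. So all $2\times2$ matrices act on it, by homogeneous polynomials of degree $\mu_i$, and a nonzero matrix acts by a nonzero operator. Extend these operators by zero to the other weight spaces.

For $\mu=\la$ this gives a $G_i\times G_i$-equivariant morphism $\varphi_i\colon\PP^3\to\PP$. It sends $\operatorname{diag}(1,b)$ to $d(a)$, where $a_i=b$ and the other coordinates are $0$. The generic point therefore maps into $G_i\,d(\A^I)\,G_i$, and $\varphi_i$ factors through $X$. The same construction for $\mu$ gives $\pi_\mu\circ\varphi_i$.

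For a line bundle $L$ on $\cX$, let $\deg_iL$ be the degree of $\varphi_i^*L$. We have shown that $\deg_iL_\mu=\mu_i$.

\begin{prop}\label{p:pic}
The map $(\deg_i)\colon\Pic(\cX)\to\Z^I$ is an isomorphism, and $\cO(D_i)\cong L_{\bar\al_i}$.
\end{prop}
\begin{proof}
Only injectivity and the last formula remain. Let $L$ have all degrees $0$.

\emph{Step 1. $L$ is trivial on each chart.}
The cell $\cX_0$ is a union of pieces $\Spec C$, obtained by replacing $U^\pm$ with $U_w^\pm$. By Propositions \ref{p:groups}(a) and \ref{p:flags}(c), $C$ is a normal domain. It is graded by $Q_+\times\mathbb N^I\times Q_+$, with $\kk$ in degree zero.

Normality gives $\Pic C[t]=\Pic C$ \cite{Swan}. The total grading gives a homomorphism $C\to C[t]$ that is the identity at $t=1$ and factors through $\kk$ at $t=0$. Hence $\Pic C=0$. Also $C^\times=\kk^\times$. So trivializations on the pieces become compatible once they are normalized at $d(0)$. By translation we obtain a trivialization $s_c$ on every chart $c$.

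\emph{Step 2. Adjacent trivializations differ by a constant.}
Call $\dot y\cX_0\dot w$ adjacent to $\dot y\dot s_i\cX_0\dot w$ and to $\dot y\cX_0\dot s_i\dot w$. The translates of $L$ by $\dot y$ and $\dot w$ also have degree $0$, because the maps $h\varphi_ih'$ form a family over the connected scheme $H_n\times H_n$. So we may assume $y=w=1$.

By \eqref{eq:overlap}, the transition function $f$ between $\cX_0$ and $\dot s_i\cX_0$ is a unit of $C[p_i^{-1}]$ on each large piece. A unit of this graded domain is homogeneous. Consider the line in $\PP^3$ of matrices with zero second column. The two charts cut out its standard affine cover, and $\varphi_i$ maps it to the closure of the curve $u_i^-(t)d(0)$. Since $L$ has degree $0$ on the line, $f$ restricts to a nonzero constant there. So $f$ has degree zero.

The part of $C$ in degree $(n\al_i,0,0)$ is $\kk p_i^n$. Hence $f\in\kk^\times$. For $\cX_0\dot s_i$, use the line of matrices with zero second row.

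\emph{Step 3. Gluing.}
Join each chart $c$ to $c_0=\cX_0$ by a finite chain of adjacent charts. Rescale $s_c$ so that $s_c=s_{c_0}$ on the intersection of the charts in this chain. Then any two sections $s_c$ and $s_{c'}$ agree on a finite intersection of charts. For large $n$ the integral scheme $\cX_n$ meets each of these charts, so their intersection is dense in it. Thus $s_c=s_{c'}$ on $c\cap c'$, and $L$ is trivial.

Finally, by \eqref{eq:basic} the equations of $D_i$ on $\Omega$ and on $\dot s_j\Omega$ are $a_i$ and $\pm p_j^{-\langle\al_i,\al_j^\vee\rangle}a_i$. Restricting their ratio to the line of Step 2 gives $\deg_j\cO(D_i)=\langle\al_i,\al_j^\vee\rangle$.
\end{proof}

\subsection{Properties of the wonderful embedding}
An \emph{equivariant modification} of $\cX$ is a $\Gamma$-equivariant morphism $p\colon\cX'\to\cX$ with three properties:
\begin{itemize}
\item it is representable by separated morphisms of finite type;
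\item it is an isomorphism over $\cG$;
\item $\cG$ is schematically dense: no proper closed subfunctor of an open $\mathcal V\subset\cX'$ contains $\mathcal V\cap\cG$.
\end{itemize}
A \emph{toric modification} of $\A^I$ is an integral separated $T$-scheme $Y$ of finite type, together with an equivariant map $Y\to\A^I$ that is an isomorphism over $T$. Over a field, the normal ones correspond to finite fans supported in the negative Weyl chamber.

\begin{thm}\label{thm:main}
Let $A$ be any generalized Cartan matrix, let $\kk$ be $\Z$ or a field, and let $\cX$ be $X$, $\hat X$ or $\bX$.
\begin{itemize}
\item[(a)] $\cX$ is formally smooth, is independent of $\la$, and is obtained by base change from $\Z$.
\item[(b)] $\cX-\cX_0$ is the union of the effective Cartier divisors $E_i$, which form a basis of $\Pic(\cX)$.
\item[(c)] The $D_i$ have simple normal crossings. For every local ring $R$, pulling back the $D_i$ gives a bijection from the $\Gamma(R)$-orbits on $\cX(R)$ to the $I$-tuples of principal ideals of $R$. Over an algebraically closed field the orbit closures are the $D_J=\bigcap_{i\in J}D_i$.
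\item[(d)] The functor $\cX'\mapsto p^{-1}(\A^I)$ is an equivalence from equivariant modifications of $\cX$ to toric modifications of $\A^I$.
\end{itemize}
\end{thm}
\begin{proof}
(a) Formal smoothness is Proposition \ref{p:smooth}. The isomorphisms of Lemma \ref{l:indep} commute with the maps from $H_n\times\bU^+$, so they identify the $X_n$ and the $\hat X_n$ for different $\la$. For a field $k$, the closed subschemes $\bX_\Z\otimes k$ and $\bX_k$ of $\PP_k$ are covered by the same charts, so they are equal. The same follows for $X$ and $\hat X$ from Proposition \ref{p:thincell}, since the $U_w^\pm$ commute with base change.

(b) This is \eqref{eq:complement} together with Proposition \ref{p:pic}.

(c) The $D_i$ are coordinate hyperplanes in each chart. An $R$-point lies in a single chart, so it lies in the orbit of some $d(a)$ with $a\in R^I$. By Proposition \ref{p:action} it pulls the ideal of $D_i$ back to $(a_i)$. Two generators of a principal ideal in a local ring differ by a unit. So these ideals determine $d(a)$ up to $T(R)$, which proves the bijection. Over a field the orbits are therefore the strata $D_J-\bigcup_{i\notin J}D_i$. The charts show that such a stratum is dense in $D_J$.

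(d) Given $\cX'$, put $Y=p^{-1}(\A^I)$. Equivariance under $N^-\times N^+$ gives
\[
p^{-1}(\cX_0)=N^-\times Y\times N^+ .
\]
Density of $\cG$ forces $T$ to be schematically dense in $Y$. So $Y$ is a toric modification, and it is good.

A morphism $Y\to Y'$ over $\A^I$ gives a morphism of modifications over $\cX_0$, and by translation over every chart. All these morphisms are the identity over $\cG$. By density and separatedness they glue, and the result is unique. It is equivariant for the same reason: the required identity holds on $\Gamma\times\cG$, which is dense in each of the integral pieces of $\Gamma\times N^-\times Y\times N^+$ and of its translates. Thus the functor is fully faithful.

Conversely, let $Y$ be given. Over an open $\mathcal V\subset\bX$ on which the $D_i$ have equations $f=(f_i)$, form $\mathcal V\times_{f,\A^I}Y$. Two systems of equations differ by a unique section of $T$. Letting that section act on $Y$ glues these schemes. Let $\cX_Y$ be the restriction of the result to $\cX$.

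On each integral piece of $\Gamma\times\cX$, pull the equations back by the action and by the projection. By Proposition \ref{p:action} the two systems generate the same nonzero ideals, so they too differ by a unique section of $T$. This lifts the action to $\cX_Y$, and uniqueness gives associativity. The charts of $\cX_Y$ are copies of $N^-\times Y\times N^+$. So $\cX_Y$ is an equivariant modification, and it maps to $Y$ under our functor.
\end{proof}

\section{Completeness}
\subsection{Which limits exist}
In affine type, let $\delta\in Q_+$ be the primitive null root. Since $\langle\delta,\al_j^\vee\rangle=0$, formula \eqref{eq:basic} and its transpose show that $q=a^\delta$ is invariant under each $G_j$ on both sides. So $q$ is a regular function on $\bX$, and it vanishes exactly on the boundary. For loop groups it is the loop rotation coordinate, up to inversion.

\begin{thm}\label{thm:limits}
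Let $\cO$ be a valuation ring with fraction field $K$.
\begin{itemize}
\item[(a)] For $x\in\cX(K)$ the following are equivalent: $x$ extends to $\cO$; one entry of $x$ divides all the others; $x\in\Gamma(\cO)\,d(a)$ for some $a\in\cO^I$. The extension is unique.
\item[(b)] $X\cap D_J$ satisfies the valuative criterion for all valuation rings if and only if the submatrix of $A$ on $I-J$ is of finite type.
\item[(c)] Let $A$ be of affine type and let $\cO$ have rank one. Then every $x\in X(K)$ with $|q(x)|<1$ extends to $\cO$.
\end{itemize}
\end{thm}

For $x$ in the group, (a) is the Cartan decomposition of the semigroup of bounded elements. For $p$-adic loop groups this is due to Garland \cite{Gar}; see also \cite[App.~A]{BKP}, and \cite{GR} for Kac--Moody groups over local fields. The estimate used for (c) follows the method of \cite{Gar,BKP}. What the theorem adds is that this semigroup consists exactly of the elements with a limit in the embedding.

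\begin{proof}
(a) The divisibility condition says that $x$ extends to an $\cO$-point of the separated scheme $\PP$. The extension stays in the closed subscheme $\cX_n$ that contains $x$. The last condition is equivalent by Theorem \ref{thm:main}(c).

(b) A $K$-point of $X\cap D_J$ is $g\,d(a)\,h$, where $g,h\in\sG(K)$ and $a_i=0$ for $i\in J$. The matrix $d(a)$ is supported in depths in $\sum_{i\notin J}\mathbb N\al_i$. Over $\Q$, these weight spaces of $V$ form an integrable highest weight module for the subalgebra attached to $I-J$. If $I-J$ is of finite type, this module is finite dimensional. Since $g$ and $h$ are row- and column-finite, $x$ then has finitely many nonzero entries, and (a) applies.

Otherwise, take $\cO=k[[s]]$, with $a_i=0$ for $i\in J$ and $a_i=s^{-1}$ for $i\notin J$. The entries of $d(a)$ include $s^{-\hgt(\la-w\la)}$ for all $w$ in the infinite group $W_{I-J}$. These are unbounded, so $d(a)$ does not extend.

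(c) The invariant form gives a seminorm $\|\cdot\|$ on $Q\otimes\mathbb R$ with kernel $\mathbb R\delta$. Every weight $\la-\beta$ of $M$ satisfies $(\la-\beta,\la-\beta)\le(\la,\la)$ \cite[Prop.~11.4(a)]{Kac}. Hence
\begin{equation}\label{eq:parabola}
\|\beta\|^2\le2(\la,\beta)\le C_0\hgt\beta .
\end{equation}
Call a matrix \emph{moderate} if there is a constant $C$ with the following property. Every nonzero entry, in a row of height $m$ and a column of height $n$, satisfies $|\sqrt m-\sqrt n|\le C$ and has absolute value at most $e^{C(1+\sqrt n)}$. Products of moderate matrices are moderate, by the ultrametric inequality.

A nonzero entry of $u_i^\pm(c)$ joins two depths that differ by $l\al_i$, where $l=|m-n|$. Its absolute value is at most $|c|^l$. By \eqref{eq:parabola}, $l\|\al_i\|\le\sqrt{C_0}(\sqrt m+\sqrt n)$. This bounds $|\sqrt m-\sqrt n|$, and then bounds $l$ by a multiple of $1+\sqrt n$. So $u_i^\pm(c)$ is moderate.

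Write $x=g\,d(a)\,h$, where $g$ and $h$ are products of elements $u_i^\pm(c)$; the torus factors have been absorbed into $a$. Then $|a^\delta|=|q(x)|<1$. Choose positive real numbers $r_i\ge|a_i|$ with $r^\delta<1$. We can write
\[
\log r^\beta=-\epsilon\hgt\beta+\theta(\beta),
\]
where $\epsilon>0$ and $\theta$ is linear with $\theta(\delta)=0$. Thus $|\theta|$ is bounded by a multiple of $\|\cdot\|$. By \eqref{eq:parabola}, the entries of $d(a)$ in height $n$ are at most $e^{C\sqrt n-\epsilon n}$.

Since $g$ and $h$ are moderate, height $n$ contributes to only finitely many entries of $x$, and each contribution is at most $e^{C'(1+\sqrt n)-\epsilon n}$. So only finitely many entries of $x$ exceed any given positive bound. Some entry is therefore maximal, and (a) applies.
\end{proof}

\begin{rmk}
The minimal group is necessary in (b) and (c). If $W$ is infinite, $\kk[\bU^+]$ has generators $\xi_j$ of unbounded height $h_j$. Define $u\in\bU^+(k((s)))$ by $\xi_j(u)=s^{-h_j^2}$. By the proof of Lemma \ref{l:cell}, $\xi_j$ is a polynomial of degree at most $h_j$ in the entries of $d(0)u$. So these entries are unbounded, and even the closed orbit of $\hat X$ is incomplete.
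\end{rmk}

\subsection{There is no compactification}
\begin{thm}\label{thm:nogo}
Let $\kk=k$ be algebraically closed and let $W$ be infinite. Let $\mathcal Y$ be a separated ind-scheme with an action of $G\times G$ that contains $G$ or $\hat G$ as an equivariant open subset. Suppose that the reduced closure $Z$ of $T$ in $\mathcal Y$ is locally of finite type, as is automatic if $\mathcal Y$ is of ind-finite type. Then $\mathcal Y$ fails the valuative criterion for some valuation ring. If $A$ is of affine type, it fails for $k[[s]]$.
\end{thm}
\begin{proof}
The integral scheme $Z$ carries an action of $T\rtimes W$, where $W$ acts by conjugation. We first show that no $k$-point $z\in Z$ is fixed by both $T$ and a subgroup $W'\subset W$ of finite index.

Suppose that $z$ is such a point. The weights of $T$ on $\fm_z/\fm_z^2$ form a finite $W'$-stable subset of $Q$. They span $Q\otimes\Q$. Otherwise a nontrivial subtorus would act trivially on the formal neighborhood of $z$, and hence on $Z\supset T$. So $W'$ acts on $Q$ through a finite group. This is impossible, because $W$ is infinite and acts faithfully on $Q$.

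Suppose now that $\mathcal Y$ satisfies the criterion for all valuation rings. Then $Z$ is a continuous image of the Zariski--Riemann space of $k(T)/k$. So $Z$ is quasi-compact, and hence a complete variety. Its normalization is toric, so its set of $T$-fixed points is finite and nonempty. A subgroup of finite index in $W$ fixes one of these points, a contradiction.

Finally let $A$ be affine, and assume only the criterion for $k[[s]]$. Let $W'$ be the kernel of the action of $W$ on the positive definite lattice $Q/\Z\delta$. It has finite index, and it acts trivially on $T_0=\ker q$ and on $T/T_0$. Choose a basis $\eta_1,\dots,\eta_r$ of the cocharacters of $T$ such that $\eta_1,\dots,\eta_{r-1}$ generate $T_0$. Put
\[
z_0=1,\qquad z_j=\lim_{s\to0}\eta_j(s)z_{j-1}.
\]
We claim that $z_j$ is fixed by $\eta_1,\dots,\eta_j$ and by $W'$. The first assertion holds because $T$ is commutative and limits of orbits are fixed. For the second, let $w\in W'$. Then $w\eta_j-\eta_j$ is a combination of $\eta_1,\dots,\eta_{j-1}$. By induction, $w$ fixes the curve $\eta_j(s)z_{j-1}$ pointwise, so it fixes the limit. Thus $z_r$ is fixed by $T$ and $W'$, again a contradiction.
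\end{proof}

\section{Sections of Line Bundles}
Let $\bY=\bigcap_iD_i$ be the closed orbit of $\bX$, and let $\cI$ be its ideal. On $\bY$ the $V$-blocks of $x$ and $x^\tau$ have rank one. Their images define a morphism $\bY\to\bF\times\bF$, given on a chart by
\[
\dot yu^-d(0)u^+\dot w\longmapsto\big(\dot yu^-[v_\la],\ (u^+\dot w)^\tau[v_\la]\big).
\]
On $\bY$, each translate of $\Delta_\mu$ is the product of the corresponding extremal coordinates of the two factors. So the charts of $\bY$ are the preimages of those of $\bF\times\bF$. It follows that the morphism is an isomorphism, and that
\[
L_\xi|_{\bY}\cong\cO(\xi)\boxtimes\cO(\xi)\qquad(\xi\in P).
\]

The torus $T\times T$ preserves the charts and the divisors $D_i$ and $E_i$, so it acts on each $L_\mu$. The polynomial generators of $\kk[\Omega]$ have degrees $(\beta,0)$, $(\al_i,\al_i)$ and $(0,\beta)$, with $\beta>0$. Therefore the sections of $L_\mu$ on a chart $c$ have weight spaces of finite rank, and for each weight $\chi$
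\begin{equation}\label{eq:stop}
H^0(c,\cI^nL_\mu)_\chi=0\qquad\text{for $n$ large.}
\end{equation}
We use \v Cech cochains for the cover by charts. A cochain has weight $\chi$ if all its components do.

\begin{lemma}\label{l:cech}
Let $\cN$ be $\cO(\xi)\boxtimes\cO(\xi)$ with any $T\times T$-linearization. Every $1$-cocycle of $\cN$ of weight $\chi$ is the coboundary of a cochain of weight $\chi$. Moreover $H^0(\bY,\cN)$ is $V(\xi)^\vee\otimes V(\xi)^\vee$ if $\xi$ is dominant, and is $0$ otherwise.
\end{lemma}
\begin{proof}
Choose a cofinal sequence $w_1\le w_2\le\cdots$ in $W$. If $\xi$ is not dominant, fix $i$ with $\xi_i<0$ and arrange that $w_ns_i<w_n$ for all $n$. Put $Y_n=S_{w_n}\times S_{w_n}$.

On each geometric fiber of $S_{w_n}$, either $H^0$ or $H^1$ of $\cO(\xi)$ vanishes, by Proposition \ref{p:flags}(d). The K\"unneth formula and base change give $H^1(Y_n,\cN)=0$. They also show that $H^0(Y_n,\cN)$ is $V_{w_n}(\xi)^*\otimes V_{w_n}(\xi)^*$ for dominant $\xi$, and $0$ otherwise. In both cases restriction from $Y_{n+1}$ to $Y_n$ is onto.

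The union of the $Y_n$ is dense in $\bY$. As in \eqref{eq:vanish}, on each chart $c$ the restriction map
\[
H^0(c\cap\bY,\cN)_\chi\to H^0(c\cap Y_n,\cN)_\chi
\]
is bijective for large $n$. So a compatible family of weight $\chi$ cochains of degree $0$ on the $Y_n$ comes from a unique cochain on $\bY$. Identities on overlaps can be checked on the $Y_n$, by density. This computes $H^0(\bY,\cN)$ weight by weight. Every section is a finite sum of weight vectors, because this is so on one chart.

Let $z$ be a cocycle of weight $\chi$. On $Y_n$ it is the coboundary of some $b_n$ of weight $\chi$. The difference $b_{n+1}|_{Y_n}-b_n$ is a global section on $Y_n$, so it lifts to $Y_{n+1}$. We can therefore choose the $b_n$ compatibly. They define a cochain on $\bY$ with coboundary $z$.
\end{proof}

Let $\sigma_i\in H^0(\bX,L_{\bar\al_i})$ be a section with divisor $D_i$, and put $\sigma^\beta=\prod\sigma_i^{\beta_i}$.

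\begin{thm}\label{thm:sections}
For every $\mu\in P$, the restriction map $H^0(\bX,L_\mu)\to H^0(\bY,L_\mu)$ is onto. For the filtration by order of vanishing along $\bY$,
\[
\operatorname{gr}H^0(\bX,L_\mu)\cong
\bigoplus_{\substack{\beta\in Q_+\\ \mu-\bar\beta\ \mathrm{dominant}}}
\sigma^\beta\cdot V(\mu-\bar\beta)^\vee\otimes V(\mu-\bar\beta)^\vee .
\]
\end{thm}

In finite type this is due to De Concini--Procesi and Strickland \cite{DP,Str}. For symmetrizable $A$ over $\C$ it is a form of the Peter--Weyl theorem of \cite{KP}.

\begin{proof}
Since the $D_i$ are coordinate hyperplanes in each chart, there is a $T\times T$-equivariant decomposition
\begin{equation}\label{eq:gr}
\cI^nL_\mu/\cI^{n+1}L_\mu=\bigoplus_{\beta\in Q_+,\ \hgt\beta=n}\sigma^\beta L_{\mu-\bar\beta}|_{\bY}.
\end{equation}
Take a section on $\bY$ of weight $\chi$, and lift it to a cochain $(s_c)$ on $\bX$ of weight $\chi$. Suppose that all differences $s_c-s_{c'}$ lie in $\cI^nL_\mu$; this holds for $n=1$. By \eqref{eq:gr} and Lemma \ref{l:cech}, we can correct $(s_c)$ by a weight $\chi$ cochain of $\cI^nL_\mu$ so that the differences lie in $\cI^{n+1}L_\mu$.

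Repeat this for all $n$. By \eqref{eq:stop}, each $s_c$ changes only finitely often. The final differences lie in $\cI^nL_\mu$ for every $n$. Every overlap of charts contains the generic point of $\bY$, and the local ring of $\bX$ at that point is noetherian. By Krull's intersection theorem the differences vanish there, and hence on the whole overlap, since $\bX$ is integral. So the $s_c$ glue, and restriction is onto.

The $n$-th graded piece of $H^0(\bX,L_\mu)$ injects into the global sections of \eqref{eq:gr}. It surjects onto them by the first assertion applied to each $\mu-\bar\beta$. Lemma \ref{l:cech} now gives the formula.
\end{proof}

\section*{Index of notation}
\noindent
\begin{tabular}{@{}ll@{}}
$\bU^\pm$, $U^\pm$ & thick and thin unipotent groups, \S2\\
$d(a)$, $p_i$, $\bar\beta$ & diagonal matrices, simple root coordinates, weight of $\beta$, \S2.1\\
$\bF$, $S_w$ & thick flag scheme and Schubert schemes, \S2.2\\
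$\bX$, $\Omega$, $D_i$ & thick embedding, its open cell, boundary divisors, \S3.1\\
$X$, $\hat X$, $G$, $\hat G$ & minimal and formal embeddings and groups, \S3.2\\
$\cX$, $\cX_0$, $\cG$, $\Gamma$ & any embedding, its open cell, open orbit and acting group, \S3.2\\
$E_i$, $L_\mu$ & divisors outside the open cell and their line bundles, \S3.4
\end{tabular}

\end{document}
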